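\documentclass[twocolumn]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\def\cT{{\cal T}}
\def\cO{{\cal O}}
\def\Re{{\rm Re}\,}

\begin{document}

\title{Universal bound on the energy absorbed from a time dependent local potential in a Tomonaga-Luttinger liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Tomonaga-Luttinger liquid with a point like barrier whose height is modulated in time, and examine the deposited energy beyond linear response. When the barrier is relevant and keeps its sign, the driven problem has an exact conserved quantity. Combining it with a quantum energy inequality, we obtain an explicit upper bound on the energy absorbed through backscattering, for any waveform, frequency and temperature. The bound involves only the central charge $c$ and the relative variation of the crossover scale $\omega_\ast$. It does not depend on the mean barrier height. If $1/\omega_\ast$ oscillates at frequency $\omega$ with any relative amplitude $\epsilon<1$, the absorbed power is at most $c\epsilon^2(\omega^2+4\pi^2T^2)/[24\pi(1-\epsilon^2)]$. A modulated delay line attains this value, and a weakly modulated barrier reaches $98\%$ of it when the Luttinger parameter $K$ tends to zero. We also show that at $T=0$ the linear absorption cannot vanish faster than $\omega^4$, which corrects the previously proposed $\omega^{2/K}$ law for $K<1/2$. Finally we give the low frequency absorption at finite amplitude, with its exact prefactor.
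\end{abstract}
\maketitle

\section{Introduction}

Modulating a potential and measuring how much a gas heats up is a standard spectroscopy of cold atoms \cite{stoferle,iucci}. In one dimension it gives access to the Tomonaga-Luttinger liquid (TLL) \cite{book}. This state reacts strongly to a single barrier: for a TLL parameter $K<1$, even a weak one cuts the system in two below a frequency $\omega_\ast$ \cite{kf,fn}.

Kamar and Giamarchi \cite{kg} proposed to probe this crossover by modulating the barrier itself. Using linear response at zero temperature, they found that backscattering absorbs energy at a rate $\omega^{2K}$ for $\omega\gg\omega_\ast$. For $\omega\ll\omega_\ast$ they found $\omega^{2/K}$, with a prefactor estimated by matching the two laws. This leaves open how large the absorption can be at the crossover, and what happens when the modulation is not small. Both questions matter in practice, because a local drive gives a small signal \cite{kg}.

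Other studies of driven impurities fall in three groups. Weak drives have been treated in linear response, with results on the work statistics across the crossover \cite{ma}, on work fluctuations \cite{xia} and on the excess work \cite{cavalcante}. Strong drives have been treated at free fermion points, by expansions in the barrier, or by scaling arguments \cite{schmidt,berdanier}. Special time dependences of the couplings can also preserve integrability \cite{pasnoori}. To our knowledge none of these approaches controls the absorbed energy for general interactions, waveform and amplitude.

In this paper we derive an upper bound, Eq.~(\ref{eq:main}), that does so. It uses no expansion in the barrier or in the modulation, and no integrability. Two known ideas enter. The first is that a time dependent coupling can be traded for a reparametrization of time. This symmetry also underlies the theory of moving mirrors \cite{fulling} and proofs of the decrease of the boundary entropy \cite{fk04,cuomo}. The second is the quantum energy inequality of Flanagan and of Fewster and Hollands \cite{flanagan,fewster}. Inequalities of this kind have been used to bound from below the work needed to switch a mirror \cite{hotta}. The new step is to apply one to the difference between a conserved quantity and the Hamiltonian, which turns it into an upper bound on the work.

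Sec.~\ref{sec:model} defines the model and constructs the conserved quantity. Sec.~\ref{sec:calc} derives the upper bound, shows that it is nearly reached at the crossover, and treats low frequencies, where one exponent of Ref.~\cite{kg} has to be corrected. Consequences for bosons and fermions are discussed in Sec.~\ref{sec:discussion}, and Sec.~\ref{sec:conclusion} concludes. The appendices contain the longer calculations.

\section{Model and Method}\label{sec:model}

\subsection{Model}

We take $H=H_0+V(t)\rho(0)$, where $\rho(x)$ is the density, and set $\hbar=k_B=1$. The potential $V(t)$ is smooth and never vanishes. It has the same constant value for $t\le0$ and for $t\ge t_1$. The system starts in equilibrium at a temperature $T\ge0$, and $W$ denotes the increase of its mean energy. For a periodic drive, the absorption rate $E_R$ is $W/t_1$ in the limit of many periods. The drive of Ref.~\cite{kg} is
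\begin{equation}\label{eq:drive}
V(t)=V_0(1+\eta\cos\omega t),
\end{equation}
with $\eta=\delta V/V_0\ll1$. Here any $\eta<1$ is allowed.

\subsection{Weak potential, bosonization}

When $T$, $\omega_\ast$ and the frequencies of the drive are small compared to the bandwidth, one has \cite{book,kg}
\begin{multline}
H=\frac{1}{2\pi}\int dx\Big[uK(\partial_x\theta)^2+\frac uK(\partial_x\phi)^2\Big]\\
+V(t)\Big[-\frac1\pi\partial_x\phi(0)+2\rho_0\cos2\phi(0)\Big],
\end{multline}
where $u$ is the sound velocity and $\rho_0$ the mean density. All our results refer to this scaling limit.

The fields $\phi_{e,o}(x)=[\phi(x)\pm\phi(-x)]/\sqrt2$, with $x>0$, decouple. Forward scattering acts only on $\phi_o$, and it is linear in this free field. The linear response result of Ref.~\cite{kg} for this term is therefore exact at any amplitude and temperature:
\begin{equation}\label{eq:forward}
W_f=\frac{K}{2\pi u^2}\int dt\,\dot V^2 .
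\end{equation}
From now on $W$ and $E_R$ denote the backscattering part, to which (\ref{eq:forward}) is simply added.

Backscattering acts only on $\phi_e$. We unfold this field into one right moving boson $\varphi$ on the whole line, and measure lengths in units of time. Then
\begin{equation}\label{eq:H}
H(t)=\int dx\,\cT(x)+\lambda(t)\,\cO ,
\end{equation}
where $\cT={:}(\partial_x\varphi)^2{:}/4\pi$ is the energy density, with central charge $c=1$. The operator $\cO={:}\cos\sqrt{2K}\varphi(0){:}$ has dimension $\Delta=K$, and its free correlation function is normalized to $\frac12(it+0)^{-2K}$. With the cutoff $\alpha$ of Ref.~\cite{kg}, $\lambda=2\rho_0(\alpha/u)^KV$, which we can take positive.

For $K<1$ the barrier defines a time scale, the inverse of the instantaneous crossover frequency:
\begin{equation}\label{eq:ell}
\ell(t)=\frac1{\omega_\ast(t)}=\frac12\left[\frac{\Gamma(K)}{\pi\lambda(t)}\right]^{1/(1-K)} .
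\end{equation}
We write $\ell_0$ and $\lambda_0$ for the values before and after the drive.

\subsection{Two component fermions and strong barrier}

The two other problems of Ref.~\cite{kg} also have the form (\ref{eq:H}). For spin $1/2$ fermions with a weak barrier, $\cO$ is the product of a charge cosine and a spin cosine. After rescaling lengths in each sector by its velocity, one has $c=2$ and $\Delta=(K_\rho+1)/2$ in the spin isotropic case. For a strong barrier in a single component system, $\cO$ is the tunnelling operator between the two halves, with $\lambda\propto1/V$, $c=1$ and $\Delta=1/K$.

We therefore keep $c$ and $\Delta<1$ general, with
\begin{equation}\label{eq:ellgen}
\ell(t)\propto\lambda(t)^{-1/(1-\Delta)} .
\end{equation}
The proportionality constant will drop out of the upper bound.

\subsection{A conserved quantity}

We need two standard properties of a chiral conformal theory. First, $\cO$ is a primary field. For a function $g(t)$ let $\cT[g]=\int dx\,g(-x)\cT(x)$. In the interaction picture,
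\begin{equation}\label{eq:primary}
i\big[\cT[g],\cO(t)\big]=g(t)\,\dot\cO(t)+\Delta\,\dot g(t)\,\cO(t).
\end{equation}
Second, a change of coordinate $y(x)$ is implemented unitarily \cite{fewster}, with
\begin{equation}\label{eq:schwarz}
\cT(x)=y'^2\,\tilde\cT(y)-\frac{c}{24\pi}\{y,x\},
\end{equation}
where $\{y,x\}=(y''/y')'-\frac12(y''/y')^2$.

Consider an energy in which the weight $g$ travels with the excitations,
\begin{equation}
Q_g(t)=\int dx\,g(t-x)\,\cT(x)+g(t)\lambda(t)\,\cO .
\end{equation}
In the interaction picture its first term is the constant operator $\cT[g]$, and its second term commutes with the perturbation $\lambda\cO$. The total time derivative is thus $\partial_t(g\lambda\cO)+i[\lambda\cO,\cT[g]]$. Using (\ref{eq:primary}) we find the Heisenberg equation
\begin{equation}\label{eq:ward}
\frac{dQ_g}{dt}=\big[g\dot\lambda+(1-\Delta)\,\dot g\,\lambda\big]\,\cO .
\end{equation}
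By (\ref{eq:ellgen}) the bracket vanishes for $g=\ell$. Hence, for any waveform,
\begin{equation}\label{eq:I}
I\equiv Q_\ell,\qquad \frac{dI}{dt}=0 .
\end{equation}
Appendix~\ref{ap:cutoff} rederives (\ref{eq:I}) with an explicit ultraviolet cutoff, and shows that it has no anomaly.

The operator $I$ is a dynamical invariant in the sense of Lewis and Riesenfeld \cite{lewis}. Its meaning is seen in the proper time of the barrier,
\begin{equation}\label{eq:proper}
s(t)=\int_0^t dt'\,\frac{\ell_0}{\ell(t')} .
\end{equation}
Since $\cO(t)=\dot s^{\Delta}\tilde\cO(s)$, we have $\lambda(t)\cO(t)\,dt=\lambda_0\tilde\cO(s)\,ds$. The barrier is static in the time $s$, and $I/\ell_0$ is the corresponding energy up to a constant.

\section{Calculation of the energy absorption}\label{sec:calc}

\subsection{Upper bound at arbitrary amplitude}\label{sec:upper}

We close the unfolded line into a ring of length $L\gg t_1$, so that nothing emitted returns to the barrier. Let $H$ be the static Hamiltonian with coupling $\lambda_0$, and $F(L)$ its free energy. At $T=0$, $F$ is the ground state energy.

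For a smooth $g(x)>0$ equal to $1$ near the barrier, define
\begin{equation}
H_g=\int dx\,g(x)\,\cT(x)+\lambda_0\cO .
\end{equation}
The change of coordinate $y=\int_0^xdx'/g$ leaves the barrier term untouched, because $y'=1$ around it. It has $\{y,x\}=-g''/g+g'^2/2g^2$. By (\ref{eq:schwarz}), $H_g$ is unitarily equivalent to $H-B[g]$ on a ring of length $L_g$, where
\begin{equation}
L_g=\int\frac{dx}{g},\qquad B[g]=\frac{c}{48\pi}\int dx\,\frac{g'^2}{g}.
\end{equation}
The free energy of $H_g$ is thus $F(L_g)-B[g]$. By the Gibbs variational principle, any state with von Neumann entropy $S$ obeys
\begin{equation}\label{eq:qei}
\langle H_g\rangle-TS\ \ge\ F(L_g)-B[g].
\end{equation}
At $T=0$ and without the barrier this is the inequality of Refs.~\cite{flanagan,fewster}. Related thermal constructions appear in Refs.~\cite{gawedzki,blanco}.

Varying the free energy of $H_g$ around $g=1$ shows that in equilibrium $\langle\cT(x)\rangle=-\partial_LF\equiv p$ away from the barrier. For $L\to\infty$ this is the bulk pressure \cite{bcn},
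\begin{equation}\label{eq:p}
p=\frac{\pi c}{12}T^2 .
\end{equation}

We now evaluate $I$ before and after the drive. At a time $t_i<0$ the system is in equilibrium, with energy $E$. The weight $\ell(t_i-x)$ differs from $\ell_0$ only upstream of the barrier, so
\begin{equation}\label{eq:Iin}
\langle I\rangle=\ell_0E+p\int dt\,(\ell-\ell_0).
\end{equation}
At a time $t_f>t_1$ the weight differs from $\ell_0$ only downstream. Choose any constant $b$ with $0<b<\min_t\ell(t)$. Then, as operators,
\begin{equation}\label{eq:Iout}
I-bH=(\ell_0-b)H_g,\quad g(x)=\frac{\ell(t_f-x)-b}{\ell_0-b}.
\end{equation}
This $g$ is positive and equals $1$ near the barrier, so (\ref{eq:qei}) applies.

The final state is not known, but three of its properties are. Its energy is $E+W$. Its $\langle I\rangle$ is still (\ref{eq:Iin}). Its entropy is the initial one, $TS=E-F(L)$, since the evolution is unitary. Inserting (\ref{eq:Iout}) into (\ref{eq:qei}) gives
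\begin{multline}
\langle I\rangle-b(E+W)\\ \ge(\ell_0-b)\big\{E+F(L_g)-F(L)-B[g]\big\}.
\end{multline}
The energy $E$ cancels, leaving
\begin{multline}\label{eq:step}
bW\le p\int dt\,(\ell-\ell_0)\\+(\ell_0-b)\big\{F(L)-F(L_g)+B[g]\big\}.
\end{multline}
For the weight (\ref{eq:Iout}),
\begin{equation}
\begin{split}
L_g-L&=-\int dt\,\frac{\ell-\ell_0}{\ell-b},\\
(\ell_0-b)B[g]&=\frac{c}{48\pi}\int dt\,\frac{\dot\ell^2}{\ell-b}.
\end{split}
\end{equation}
As $L\to\infty$ the difference $L_g-L$ stays fixed, so $F(L)-F(L_g)\to p\,(L_g-L)$. The two terms of (\ref{eq:step}) that contain $p$ then add up to $p\int dt\,(\ell-\ell_0)^2/(\ell-b)$. With (\ref{eq:p}) we obtain our main result: for every $0<b<\min\ell$,
\begin{equation}\label{eq:main}
\boxed{\,W\le\frac{c}{48\pi}\int dt\,\frac{\dot\ell^2+4\pi^2T^2(\ell-\ell_0)^2}{b\,(\ell-b)}\,}
\end{equation}
The right hand side is unchanged when $\ell$ and $b$ are multiplied by a common factor. The bound therefore does not depend on the overall height of the barrier. It holds at weak coupling, at strong coupling and throughout the crossover.

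\subsection{Periodic modulation}

We switch a periodic drive on and off at a phase where $\ell=\ell_0$. Smoothing the two ends adds to (\ref{eq:main}) a term independent of the number of periods. Thus $E_R$ is bounded by the period average of the integrand, which we denote by a bar.

At $T=0$, the choice $b=\ell_{\min}/2$ gives $b(\ell-b)\ge\ell_{\min}\ell/4$, and so
\begin{equation}\label{eq:simple}
E_R\le\frac{c}{12\pi}\,\frac{\ell_{\max}}{\ell_{\min}}\;\overline{(\dot\ell/\ell)^2}.
\end{equation}
For the drive (\ref{eq:drive}), with any $\eta<1$, this becomes
\begin{equation}\label{eq:kgdrive}
E_R\le\frac{c\,\omega^2}{12\pi(1-\Delta)^2}\left(\frac{1+\eta}{1-\eta}\right)^{\frac1{1-\Delta}}\!\left[\frac1{\sqrt{1-\eta^2}}-1\right].
\end{equation}

The bound is simplest when $\ell$ itself is sinusoidal, $\ell=\bar\ell(1+\epsilon\cos\omega t)$ with $\epsilon<1$. Taking $\ell_0=2b=\bar\ell(1-\epsilon^2)$, the averages in Appendix~\ref{ap:delay} give
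\begin{equation}\label{eq:sinus}
E_R\le\frac{c}{24\pi}\,\frac{\epsilon^2}{1-\epsilon^2}\,\big(\omega^2+4\pi^2T^2\big).
\end{equation}
At small amplitude this drive coincides with (\ref{eq:drive}), up to a phase, with $\epsilon=\eta/(1-\Delta)$.

No smaller bound than (\ref{eq:sinus}) can be deduced from unitarity and the conservation of $I$. Indeed, a scatterer that delays the field by half a period of proper time has both properties, and it gives equality in (\ref{eq:sinus}) for all $\epsilon$, $\omega$ and $T$ (Appendix~\ref{ap:delay}). We show next that an actual barrier can come very close.

\subsection{Crossover from weak to strong coupling}\label{sec:crossover}

In this subsection $T=0$ and $\epsilon\ll1$. The perturbation is $-\Theta\,\delta\ell/\ell$, with $\Theta=(1-\Delta)\lambda\cO$. Defining $\rho_{AB}(\omega)=\int dt\,e^{i\omega t}\langle[A(t),B(0)]\rangle$ in the static problem, the Kubo formula is $E_R=\frac14\epsilon^2\omega\,\rho_{\Theta\Theta}$. We evaluate it with the spectral method of Friedan and Konechny \cite{fk06}.

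Let $\cT_{\rm in}(t)$ and $\cT_{\rm out}(t)$ be the energy currents just before and just after the barrier. Integrating (\ref{eq:ward}) for constant $\lambda$ and compactly supported $g$ gives $\int dt\,g\,(\cT_{\rm out}-\cT_{\rm in})=\int dt\,\dot g\,\Theta$, that is
\begin{equation}\label{eq:cons}
\cT_{\rm out}-\cT_{\rm in}=-\dot\Theta .
\end{equation}
Each current propagates freely on its own side of the barrier. The commutator of $\cT$ with itself then fixes $\rho_{\rm in,in}=\rho_{\rm out,out}=c\,\omega^3/24\pi$. We define the reflection amplitude of energy waves by $R(\omega)=\rho_{\rm out,in}/\rho_{\rm in,in}$. The matrix $\rho_{AB}$ is positive for $\omega>0$, so $|R|\le1$. From (\ref{eq:cons}),
\begin{equation}\label{eq:lin}
E_R=\frac{c\,\epsilon^2\omega^2}{24\pi}\,\Phi,\qquad\Phi=\frac{1-\Re R(\omega)}{2}\in[0,1].
\end{equation}
The crossover function $\Phi$ is thus the fraction of the bound (\ref{eq:sinus}) that is actually absorbed.

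It can be computed in the two limits where the single component problem is quadratic (Appendix~\ref{ap:solvable}). For $K\to0$, with $z=\omega\ell$,
\begin{equation}\label{eq:K0}
\Phi=\frac{6(z^2+2)\ln(1+z^2)-12z\arctan z}{z^2(z^2+4)} .
\end{equation}
At $z=2$ this equals $\frac38(3\ln5-2\arctan2)\simeq0.980$. The constant in (\ref{eq:sinus}) therefore cannot be lowered by more than $2\%$, even if one only considers the TLL with a barrier.

For $K=1/2$, with $z=2\omega\ell$,
\begin{equation}\label{eq:Khalf}
\Phi=\frac{3}{z^2}\big[z\arctan z-\ln(1+z^2)\big].
\end{equation}
Here the barrier couples to a single Majorana fermion, so (\ref{eq:main}) applies with $c=1/2$ and requires $\Phi\le1/2$. At $z=3$ one finds $\Phi\simeq0.48$, which is $96\%$ of this value.

\subsection{Strong coupling regime ($\omega\ll\omega_\ast$)}\label{sec:strong}

We remain at $T=0$. The inequality $|R|\le1$ also limits how small the linear absorption can be, since it implies $\Phi\ge|1-R|^2/4$. Appendix~\ref{ap:floor} combines this with causality and shows that
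\begin{equation}\label{eq:floor}
\limsup_{\omega\to0}\frac{E_R}{\omega^4}\ge\frac{c\,\epsilon^2\tau_0^2}{96\pi},\qquad
\tau_0=\frac4\pi\int_0^\infty\! d\omega\,\frac{\Phi}{\omega^2}.
\end{equation}
The time $\tau_0$ is strictly positive, and possibly infinite, unless the absorption vanishes at all frequencies. Hence $E_R$ cannot vanish faster than $\omega^4$. This excludes the $\omega^{2/K}$ law of Ref.~\cite{kg} for every $K<1/2$.

To find the actual behavior in the single component case, we use the known expansion around the strong coupling fixed point \cite{fls,blz,lesage}:
\begin{equation}\label{eq:IR}
H=H_{\rm IR}-\tau\,\cT(0)+\tilde\lambda\,\tilde\cO+\dots
\end{equation}
The tunnelling operator $\tilde\cO$ has dimension $1/K$ and is normalized like $\cO$. The omitted operators have dimension at least $4$. The term $\tau\cT(0)$ delays the reflected wave by $\tau$, and it is absent from the instanton calculation of Ref.~\cite{kg}. In our normalization the published coefficients are
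\begin{equation}\label{eq:coef}
\begin{split}
\tilde\lambda&=\frac{\Gamma(1/K)}{\pi}\,(2K\ell)^{1/K-1},\\
\tau&=\frac{2\ell}{\sqrt\pi}\,\Gamma\Big(\frac{2-3K}{2-2K}\Big)\Gamma\Big(\frac1{2-2K}\Big),
\end{split}
\end{equation}
where the second is needed only for $K\le1/2$. They are collected in Eqs.~(15) and (17) of Ref.~\cite{houzet}, whose parameter $K$ is half of ours.

The driven barrier is static in the proper time (\ref{eq:proper}), so (\ref{eq:IR}) holds in that time with constant coefficients. Returning to the time $t$ multiplies the coefficient of a primary field of dimension $d$ by $(\ell/\ell_0)^{d-1}$. The same holds for $\cT$, with $d=2$, up to a c-number. Thus (\ref{eq:coef}) remains valid with $\ell=\ell(t)$ at any amplitude.

Both terms are irrelevant, so the leading behavior for $\omega\ell_{\max}\ll1$ follows from the golden rule. Their spectral functions are $\omega^3/24\pi$ and $\pi\omega^{2/K-1}/\Gamma(2/K)$, and they do not interfere. Writing $\tilde\lambda(t)=\sum_n\tilde\lambda_ne^{-in\omega t}$, we get
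\begin{equation}\label{eq:slow}
E_R\simeq
\begin{cases}
\dfrac{1}{48\pi}\,\overline{\ddot\tau^{\,2}}, & K<\frac12,\\[8pt]
\dfrac{\pi}{\Gamma(2/K)}\displaystyle\sum_{n\ge1}|\tilde\lambda_n|^2(n\omega)^{2/K}, & \frac12<K<1 .
\end{cases}
\end{equation}
At $K=1/2$ the two expressions add.

For small amplitude and $K<1/2$ this gives $E_R=\epsilon^2\tau^2\omega^4/96\pi$. Since $R\simeq1+i\omega\tau$ in this case, $\tau_0=\tau$ and the lower bound (\ref{eq:floor}) is reached.

The exact function (\ref{eq:Khalf}) provides independent checks. At low frequency it gives $\epsilon^2\ell^2\omega^4/12\pi$, which is the sum of the two lines of (\ref{eq:slow}). Its integral gives $\tau_0=2\ell$, in agreement with (\ref{eq:coef}). At high frequency it gives $\pi\eta^2\lambda^2\omega/4$, which is the weak coupling result of Ref.~\cite{kg}.

\section{Results and discussion}\label{sec:discussion}

Table~\ref{tab} summarizes the small amplitude results. The ratio $E_R/\omega^2$ vanishes on both sides of the crossover. Changing the barrier height moves its maximum in frequency but does not change the value of the maximum, which can never exceed $c\epsilon^2/24\pi$. At finite amplitude and $T=0$, Eq.~(\ref{eq:sinus}) says that backscattering absorbs on average at most $c\epsilon^2/[12(1-\epsilon^2)]$ quanta $\hbar\omega$ per cycle.

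\begin{table}
\caption{\label{tab} Backscattering absorption for the drive (\ref{eq:drive}) with $\eta\ll1$, $T=0$ and $K<1$. The first line is the result of Ref.~\cite{kg}. The exponent in the third line was also found there.}
\begin{ruledtabular}
\begin{tabular}{ll}
Regime & $E_R/\eta^2$\\ \hline
$\omega\gg\omega_\ast$ & $\pi\lambda^2\omega^{2K}/[4\Gamma(2K)]$\\
any $\omega$ & $\le\omega^2/[24\pi(1-K)^2]$\\
$\omega\ll\omega_\ast$, $K>1/2$ & $\pi\tilde\lambda^2\omega^{2/K}/[4K^2\Gamma(2/K)]$\\
$\omega\ll\omega_\ast$, $K<1/2$ & $\tau^2\omega^4/[96\pi(1-K)^2]$
\end{tabular}
\end{ruledtabular}
\end{table}

The bound has limitations. It says nothing when $V(t)$ passes through zero, since $\ell$ then diverges. It is not tight far from the crossover, and at fixed $\eta$ it diverges as $\Delta\to1$. We have shown that a barrier nearly reaches it only at small amplitude and $T=0$. At large amplitude, equality is established only for the delay line.

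\subsection{Bosonic systems}

Bosons with contact repulsion have $K>1$, and the crossover is obtained by starting from a strong barrier. The bounds then apply to the tunnelling term, with $c=1$ and $\Delta=1/K$. Although $\lambda\propto1/V$, Eq.~(\ref{eq:kgdrive}) keeps its form, because (\ref{eq:simple}) is invariant under $\ell\to1/\ell$.

The results of Secs.~\ref{sec:crossover} and \ref{sec:strong} carry over with $K$ replaced by $1/K$. The low frequency exponent of this contribution is $2K$ for $1<K<2$, and $4$ for $K>2$. Weakly interacting bosons have large $K$ and realize Eq.~(\ref{eq:K0}). They are thus natural candidates for approaching the bound.

\subsection{Fermionic systems}

For repulsive spin $1/2$ fermions, Eqs.~(\ref{eq:main})--(\ref{eq:lin}) hold with $c=2$ and $\Delta=(K_\rho+1)/2$. No solution of this impurity problem is required.

For spinless fermions with $K<1/2$, the $\omega^4$ law competes with forward scattering (\ref{eq:forward}). At small amplitude the two are equal at
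\begin{equation}
\omega_1=\sqrt{24K}\,(1-K)\,\frac{V_0}{u\,\tau}.
\end{equation}
For a weak barrier $V_0\ll u$, so $\omega_1\ll\omega_\ast$. The $\omega^4$ law then dominates the total absorption in the window $\omega_1\ll\omega\ll\omega_\ast$.

\section{Conclusion}\label{sec:conclusion}

We have shown that the energy which a relevant barrier deposits in a TLL through backscattering obeys the bound (\ref{eq:main}), for any smooth drive that preserves the sign of the barrier and at any temperature. The bound is fixed by the central charge and is nearly reached at the crossover in two solvable cases. At zero temperature the linear absorption is also bounded from below, which limits its low frequency exponent to $4$.

The derivation of (\ref{eq:main}) uses only a conformal bulk and a boundary flow governed by one relevant coupling, so it applies to other impurity problems with these properties. It remains open how close an interacting barrier comes to the bound at large amplitude, and what replaces the bound when the barrier changes sign.

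\appendix

\section{Ultraviolet cutoff}\label{ap:cutoff}

Let $\delta_a$ be a smooth even approximation of the $\delta$ function, supported in $[-a,a]$. In the interaction picture, let $\varphi(t)$ be the free field at the origin. We smear it in proper time,
\begin{equation}
\varphi_a(t)=\int dt'\,\dot s(t')\,\delta_a\big(s(t')-s(t)\big)\,\varphi(t').
\end{equation}
Since the field is chiral, this is an equal time average over a region of size $a\ell(t)/\ell_0$. We replace $\lambda\cO$ by the bounded operator
\begin{equation}
H_a(t)=v\,\dot s(t)\cos\sqrt{2K}\varphi_a(t),
\end{equation}
with $v$ constant and no normal ordering.

One has $i[\cT[\ell],\varphi]=\ell\dot\varphi=\ell_0\partial_s\varphi$, so $\cT[\ell]$ generates translations of $s$. These commute with the smearing, which is a convolution in $s$. Therefore
\begin{equation}
i\big[\cT[\ell],H_a\big]=v\ell_0\,\partial_t\cos\sqrt{2K}\varphi_a=\partial_t(\ell H_a),
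\end{equation}
and $I=\cT[\ell]+\ell H_a$ is exactly conserved. For $t_i<-a$ and $t_f>t_1+a$, the weights used in Sec.~\ref{sec:upper} are constant on the support of the barrier, and the argument given there is unchanged. Thus (\ref{eq:main}) holds for every $a>0$, with a right hand side independent of $a$.

As $a\to0$, normal ordering produces a factor proportional to $(a\ell/\ell_0)^K$. Hence $H_a\to\lambda(t)\cO$ with $\lambda\propto va^K(\ell/\ell_0)^{K-1}$, in agreement with (\ref{eq:ell}).

The shape of the cutoff, including its time dependence, is immaterial in this limit by the usual power counting. At order $\lambda^m$, short distances generate the harmonics $n\le m$ of $\sqrt{2K}\varphi$ with $k$ derivatives. Their coefficients scale as $a^\gamma$, where
\begin{equation}
\begin{split}
\gamma&=m(1-K)+n^2K-1+k\\
&=(m-n)(1-K)+(n-1)(1+nK)+k .
\end{split}
\end{equation}
For $K<1$, $\gamma$ is positive except in two cases. The case $m=n=1$, $k=0$ is the definition of $\lambda$. The case $n=k=0$ is a c-number, which returns to its initial value after the drive and does not contribute to $W$.

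The strong barrier is the same model with $K\to1/K$. For spin $1/2$ fermions one smears both fields in the same way. The only additional operator to check is the pure charge cosine of dimension $2K_\rho$. It first appears at $m=2$, with $\gamma=K_\rho>0$.

\section{Sinusoidal drive and delay line}\label{ap:delay}

Let $\ell=\bar\ell(1+\epsilon\cos\omega t)$ and $b=\bar\ell A_-$, where $A_\pm=(1\pm\epsilon^2)/2$. Then $\ell-b=\bar\ell w$ with $w=A_++\epsilon\cos\omega t>0$. Since $A_+^2-\epsilon^2=A_-^2$, the elementary averages are
\begin{equation}\label{eq:avg}
\begin{split}
&\overline{w^{-1}}=\frac1{A_-},\qquad\overline{w^{-2}}=\frac{A_+}{A_-^3},\\
&\overline{\dot w^2/w}=\epsilon^2\omega^2,\qquad\overline{\dot w^2/w^2}=\frac{\epsilon^2\omega^2}{A_-}.
\end{split}
\end{equation}
For $\ell_0=2b$ one has $\ell-\ell_0=\bar\ell(w-A_-)$, and $\overline{(w-A_-)^2/w}=A_+-A_-=\epsilon^2$. Inserting these in (\ref{eq:main}) gives (\ref{eq:sinus}).

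Now consider a scatterer that releases at time $t$ the field that entered at time $q(t)$, where $s(t)-s(q)$ is half the period in $s$. This is a translation of $s$, so it is unitary and conserves $I$. With $\sigma=\int dt/\ell$,
\begin{equation}
\Big(\frac{d\ell^{-1}}{d\sigma}\Big)^2=\frac{\dot\ell^2}{\ell^2}=\omega^2\Big[-\frac{2b\bar\ell}{\ell^2}+\frac{2\bar\ell}{\ell}-1\Big].
\end{equation}
Thus $1/\ell$ oscillates harmonically in proper time around $1/2b$, and $1/\ell(q)+1/\ell(t)=1/b$. It follows that $\dot q=\ell(q)/\ell(t)=A_-/w$.

By (\ref{eq:schwarz}) the outgoing current is $p\,\dot q^2-\frac{c}{24\pi}\{q,t\}$. Subtracting the incoming current $p$ and using (\ref{eq:avg}),
\begin{equation}
\begin{split}
E_R&=p\,\big(\overline{\dot q^2}-1\big)+\frac{c}{48\pi}\,\overline{(\ddot q/\dot q)^2}\\
&=\frac{c}{48\pi}\,\frac{\epsilon^2}{A_-}\,\big(4\pi^2T^2+\omega^2\big).
\end{split}
\end{equation}
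This is the right hand side of (\ref{eq:sinus}).

\section{Solvable crossover functions}\label{ap:solvable}

For $K\to0$ at fixed $\ell$, the field stays close to a minimum of the cosine, which can be expanded to second order. This gives the boundary condition $\partial_x\phi_e=\phi_e/\ell$, with $1/\ell=2\pi K\lambda$. It is the model used for the dynamical Casimir effect in circuits \cite{johansson}. A phonon of frequency $\nu/\ell$ is reflected with amplitude
\begin{equation}
r(\nu)=\frac{\nu-i}{\nu+i}.
\end{equation}
Acting on the vacuum, $\cT$ creates pairs with $\nu+\nu'=z$, with a weight proportional to $\nu\nu'$. Thus $R=6z^{-3}\int_0^zd\nu\,\nu\nu'\,r(\nu)r(\nu')$.

Let $D=(\nu+i)(\nu'+i)$. Then
\begin{equation}\label{eq:D}
1-r(\nu)r(\nu')=\frac{2iz}{D},\quad\int_0^z\frac{d\nu}{D}=\frac{2\ln(1-iz)}{z+2i}.
\end{equation}
Using $\nu\nu'=D-i(z+i)$ we obtain
\begin{equation}
1-R=\frac{12i}{z}+\frac{24(z+i)}{z^2(z+2i)}\ln(1-iz),
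\end{equation}
whose real part gives (\ref{eq:K0}).

For $K=1/2$ the boson is equivalent to two Majorana fermions \cite{guinea,kf}. One of them is free. The other, $\psi$, couples through $i\sqrt\pi\lambda\,\xi\,\psi(0)$ to a local Majorana operator with $\xi^2=1$. The equations of motion are $\psi_{\rm out}-\psi_{\rm in}=-\sqrt\pi\lambda\xi$ and $\dot\xi=\sqrt\pi\lambda(\psi_{\rm out}+\psi_{\rm in})$. They give the same amplitude $r(\nu)$, with frequencies now in units of $\pi\lambda^2=1/2\ell$.

Each fermion carries half of $c$, so $R=(1+R_\psi)/2$. Fermion pairs are created with a weight proportional to $(\nu-\nu')^2=(z+2i)^2-4D$, whose integral is $z^3/3$. From (\ref{eq:D}),
\begin{equation}
1-R_\psi=\frac{12i}{z^2}\big[(z+2i)\ln(1-iz)-2z\big],
\end{equation}
which gives (\ref{eq:Khalf}).

\section{Lower bound at low frequency}\label{ap:floor}

At a time $t<0$, the current $\cT_{\rm in}(0)$ is still located upstream of the barrier, so it commutes with $\cT_{\rm out}(t)$. The Fourier transform of $\omega^3R(\omega)$ therefore vanishes for $t<0$, and that of $R$ is a polynomial there. Since $R$ is bounded, this polynomial is zero by the Riemann-Lebesgue lemma. Hence $h=1-R$ extends to a bounded analytic function in the upper half plane, with $h(-\omega)=h(\omega)^*$ on the real axis.

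For $y,\omega>0$ let $P_y(\omega)=2y/[\pi(\omega^2+y^2)]$. It satisfies $\int_0^\infty P_y\,d\omega=1$ and $\int_0^\infty P_y\ln\omega\,d\omega=\ln y$. The Poisson formula gives $h(iy)=2\int_0^\infty P_y\Phi\,d\omega$. By monotone convergence, $h(iy)/y\to\tau_0$ as $y\to0$.

Since $\ln|h|$ is subharmonic and bounded above, $\ln h(iy)\le\int_0^\infty P_y\ln|h|\,d\omega$. Combining this with $\Phi\ge|h|^2/4$ yields
\begin{equation}
\int_0^\infty d\omega\,P_y(\omega)\ln\frac{\Phi(\omega)}{\omega^2}\ \ge\ 2\ln\frac{h(iy)}{2y}.
\end{equation}
For any $\omega_0>0$, the weight of the region $\omega>\omega_0$ tends to zero as $y\to0$, and there $\ln(\Phi/\omega^2)\le-2\ln\omega_0$. Therefore $\sup_{\omega<\omega_0}\Phi/\omega^2\ge\tau_0^2/4$ for every $\omega_0$. Together with (\ref{eq:lin}) this proves (\ref{eq:floor}).

\end{document}
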